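\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\heading}[1]{\medbreak\noindent{\bf #1.}\par\nobreak}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\newtheorem*{thmfour}{Theorem 4}
\newtheorem*{blocklemma}{Block Lemma}
\newtheorem*{bordismlemma}{Bordism Lemma}
\newtheorem*{hyperlemma}{Hypersurface Lemma}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fq}{\mathfrak q}
\newcommand{\hA}{\widehat A}
\newcommand{\hH}{\widehat H}
\newcommand{\tY}{\widetilde Y}
\newcommand{\lto}{\longrightarrow}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
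\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Maps from $4$-manifolds to simply connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enumerate the homotopy classes of maps from a closed oriented $4$-manifold $X$, with any fundamental group, to an arbitrary simply connected space. For the targets $S^3$ and $S^2$ this was done by Kirby, Melvin and Teichner. In general the answer is the orbit set of an explicit affine action on a group of labelled framed links. The target enters only through $\pi_2,\pi_3,\pi_4$, composition with Hopf maps, and Whitehead and torsion products. The manifold enters only through homological data when $H_1(X)$ has no $2$-torsion, and we show that this fails otherwise. Sections of bundles with connected Lie structure group are enumerated as well.
\end{abstract}

\maketitle
\parskip 3pt

Throughout this paper $X$ is an oriented smooth $4$-manifold, closed and connected, and $Y$ is a simply connected CW-complex. Nothing else is assumed about either. Write
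\[
H=H_1(X),\quad G=H_2(X),\qquad A=\pi_2(Y),\quad B=\pi_3(Y),\quad C=\pi_4(Y).
\]
Pulling back the fundamental class $\iota:Y\to K(A,2)$ divides the set $[X,Y]$ of free homotopy classes into fibers $[X,Y]_\alpha$, one for each $\alpha\in H^2(X;A)$. The group $C$ acts on each fiber by altering maps on a ball. The only obstruction to realizing $\alpha$ is its Pontryagin square $\fq(\alpha)\in H^4(X;B)$, which we suppose to be zero. Kirby, Melvin and Teichner \cite[Theorems 1 and 2]{KMT} described the fibers for $Y=S^3$ and $Y=S^2$ in terms of framed links in $X$. We describe them for every $Y$.

The links now carry labels in $B$. Let $\hA=\Z_2\oplus A$, and define a pairing $\hA\otimes B\to C$ by
\[
(\epsilon,a)\cdot b\ =\ \epsilon\,b\eta+[a,b],
\]
where $b\eta$ is the composite with the Hopf map and the bracket is the Whitehead product. Put $\omega=(w_2(X),\alpha)\in H^2(X;\hA)$, and let $\hH$ be the first homology group of the homotopy fiber of $\omega$. There is an exact sequence $G\overset{\omega}\to\hA\to\hH\to H\to0$, and we write $\hat h$ for an element of $\hH$ over $h\in H$. A framed link $J\subset X$ along which $\alpha$ has been trivialized has a class $\hat J\in\hH$. Set
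\begin{equation}\label{eq:F}
\F_\alpha\ =\ \big((\hH\otimes B)\oplus C\big)\,\big/\,\big(\xi\otimes b=\xi\cdot b\ \text{ for }\xi\in\hA,\ b\in B\big).
\end{equation}
The group $\cG=H^1(X;A)=\Hom(H,A)$ acts on $\F_\alpha$, trivially on $C$ and by
\[
v(\hat h\otimes b)\ =\ \hat h\otimes b+[v(h),b].
\]
A {\it lift} of $\alpha$ is a map $f:X\to Y$ together with a homotopy from $\alpha:X\to K(A,2)$ to $\iota f$. Let $\cL_\alpha$ be the set of homotopy classes of lifts.

\begin{thmone}
The set $\cL_\alpha$ is a torsor for $\F_\alpha$, and there is an exact sequence
\begin{equation}\tag{{\bf e}}\label{eq:e}
H_2(X;B)\overset{\omega}\lto C\lto\F_\alpha\lto H_1(X;B)\lto0 .
\end{equation}
A choice of origin $f\in\cL_\alpha$ identifies the $C$-set $[X,Y]_\alpha$ with the set of orbits of an affine action $z\mapsto vz+\tau_f(v)$ of $\cG$ on $\F_\alpha$.
\end{thmone}

For $Y=S^3$ this is Theorem 1 of \cite{KMT}. That lifts in a stable range form a torsor for a bordism group is a familiar principle; see Hatcher and Quinn \cite{HQ} and Klein and Williams \cite{KW}. The real problem is to find $\tau_f$. It is a cocycle, $\tau_f(v+v')=\tau_f(v)+v\tau_f(v')$, and moving the origin changes it by an arbitrary coboundary $v\mapsto vz-z$. We show that its cohomology class is a bordism invariant of $X$, and compute it on generators.

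Let $K=K(H,1)\times K(G,2)$, and choose $\kappa:X\to K$ whose two components induce the identity on $H_1$ and on $H_2$, respectively. For any coefficient group $D$, the map $\kappa^*$ carries $\Ext(H,D)\oplus\Hom(G,D)\subset H^2(K;D)$ isomorphically onto $H^2(X;D)$. In this way $\alpha$ and $w=w_2(X)$ become primitive classes on the group $K$. A {\it $w$-manifold} is an oriented manifold $M$ with a map to $K$ and a homotopy between $w_2(M)$ and the pullback of $w$. We fix such a homotopy for $X$.

A {\it diagram} for $\alpha$ on a closed oriented hypersurface $V$ in a $4$-dimensional $w$-manifold is a framed link $\bigcup J_i\subset V$ with labels $x_i\in A$, together with a homotopy from $\alpha|_V$ to the Pontryagin--Thom map $V\to\bigvee S^2\to K(A,2)$ of the labelled link. Diagrams exist by Poincar\'e duality. Adding the normal of $V$ to the framings gives classes $\hat J_i\in\hH$.

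The following closed connected $4$-dimensional $w$-manifolds $M$ are called {\it blocks}. To each we assign a function $\tau_M:\cG\to\F_\alpha$.

\begin{itemize}
\item A {\it product block} is $V\times S^1$, mapped to $K$ by the sum of a map $V\to K$ and a loop $k$. Choose a diagram on $V$, with its homotopy extended over $V\times S^1$. The circle $\pt\times S^1$ with its product framing then has a class $\hat k$. Put
\begin{equation}\tag{{\bf p}}\label{eq:p}
\tau_M(v)\ =\ \sum_i\hat J_i\otimes[v(k),x_i]\ -\ \hat k\otimes p_V(v)\ -\ [v(k),p_V(v)],
\end{equation}
where $p_V(v)=\sum_i[v(J_i),x_i]+\langle\wp(v),[V]\rangle\in B$ and $\wp$ is the Postnikov square.
\smallskip
\item A {\it torsion block} is a rational homology sphere associated with $h\in H$ and $g\in G$ satisfying $nh=0$ and $ng=0$. Choose any $\hat h$ over $h$ and put
\begin{equation}\tag{{\bf t}}\label{eq:t}
\tau_M(v)\ =\ \{v(h),\alpha(g)\}_n\ +\ \tbinom n2\,\hat h\otimes[v(h),\alpha(g)].
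\end{equation}
These manifolds and the torsion product $\{\ ,\ \}_n\in C$ are defined in Section \ref{sec:prelim}.
\smallskip
\item A {\it null block} maps into $K(G,2)$ or into the $2$-skeleton of $K$. Put $\tau_M=0$.
\end{itemize}

\begin{thmtwo}
The $w$-manifold $X$ is bordant to a disjoint union of blocks $M_1,\dots,M_m$. For any such union, any simply connected $Y$, and any $\alpha$ with $\fq(\alpha)=0$, there is an origin $f$ with $\tau_f=\tau_{M_1}+\dots+\tau_{M_m}$. Hence
\[
[X,Y]_\alpha\ \cong\ \F_\alpha\,\big/\,\big(z\sim vz+\tau_{M_1}(v)+\dots+\tau_{M_m}(v)\ \text{ for }v\in\Hom(H,A)\big).
\]
\end{thmtwo}

The blocks do not depend on $Y$ or $\alpha$. In dimension three, Pontryagin's enumeration of maps to $S^2$ \cite{Pontryagin} was extended to simply connected targets by Whitney \cite{Whitney} and Postnikov \cite{Postnikov}; Theorem 2 takes the same step for $4$-manifolds. Maps from $4$-complexes to spheres were studied by Steenrod \cite{Steenrod}, Shimada \cite{Shimada} and Taylor \cite{Taylor}, and the later papers \cite{Konstantis,JR,LPW} treat other sources, again with spheres as targets. For simply connected $X$ one has $\cG=0$, and the answer follows from the work of Barcus and Barratt \cite{BB}; see also Baues \cite{Baues}. Filakovsk\'y and Vok\v r\'\i nek \cite{FV} give an algorithm that decides whether two given maps to a simply connected finite complex are homotopic. We know of no earlier formula for $[X,Y]$ in which both $\pi_1(X)$ and $Y$ are arbitrary.

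In many cases the bordism class of $X$ need not be found. Part (a) of the next theorem applies whenever $\pi_2(Y)$ is torsion free, and for $Y=S^2$ it is Theorem 2 of \cite{KMT}.

\begin{thmthree}
{\rm(a)} Suppose $\Tor(H,A)=0$. Represent a basis $v_1,\dots,v_r$ of $H^1(X)$ by connected hypersurfaces $V_j$, and choose a diagram $(J_{ij},x_{ij})$ on each $V_j$. Then the elements $v_j\otimes a$ generate $\cG$, and for a suitable origin
\[
\tau_f(v_j\otimes a)\ =\ \sum_i\hat J_{ij}\otimes[a,x_{ij}].
\]

{\rm(b)} If $H$ has no $2$-torsion, the union of blocks in Theorem 2 need only be homologous to $X$ in $K$. So the $C$-sets $[X,Y]_\alpha$ depend on $X$ only through $H$, $G$ and $\kappa_*[X]\in H_4(K)$.

{\rm(c)} Suppose $H$ is free. Let $v_1,\dots,v_r$ be a basis of $H^1(X)$, let $g_{ij}\in G$ be dual to $v_i\cup v_j$, and let $Q_\alpha$ be the quotient of $C$ by the elements $(g\cdot g)\,b\eta+[\alpha(g),b]$ with $g\in G$, $b\in B$. Then $[X,Y]_\alpha$ is the quotient of the set $B^r\times Q_\alpha$ by the relations
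\[
\big((b_i)_i,\ c\big)\ \sim\ \big((b_i+[a,\alpha(g_{ij})])_i,\ c+[a,b_j]\big),\qquad a\in A,\quad 1\le j\le r .
\]

{\rm(d)} There are spin $4$-manifolds $X_0,X_1$ with the same triple $(H,G,\kappa_*[X])$, where $H=\Z_2\oplus\Z$, and a class $\alpha$ for which the $C$-sets $[X_i,S^2\vee S^2]_\alpha$ are not isomorphic.
\end{thmthree}

Finally, let $\zeta$ be a bundle over $X$ with fiber $Y$ whose structure group $\Gamma$ is a connected Lie group. The simply connected space $Y'=E\Gamma\times_\Gamma(Y\times Y)$ contains $Y$ as the second factor of the fiber, and this inclusion is injective on homotopy groups. A section $s$ of $\zeta$ gives a map $(s,s):X\to Y'$, with class $\alpha$ say. Form $\F_\alpha$ for the target $Y'$, and let $\F_s$ be the subgroup generated by $\hH\otimes\pi_3(Y)$ and $\pi_4(Y)$.

\begin{thmfour}
Let $\tau$ be the cocycle of any origin for $(Y',\alpha)$, for instance the one given by Theorem 2. The homotopy classes of sections of $\zeta$ that are homotopic to $s$ over the $2$-skeleton correspond bijectively to the orbits of the action $z\mapsto vz+\tau(v)$ of $\Hom(H,\pi_2(Y))$ on $\F_s$.
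\end{thmfour}

Some hypothesis on $\pi_1(Y)$ is needed for results of this form, since maps to aspherical spaces see the whole of $\pi_1(X)$. Nonorientable manifolds are not treated here.

\setcounter{section}{-1}
\section{Preliminaries}\label{sec:prelim}

Theorem $i$ is proved in Section $i$. Here we fix the operations used in the target, and then decompose $X$ into blocks.

\heading{Homotopy operations}

Products are oriented in the order written, and boundaries by putting the outward normal first. Eilenberg--MacLane spaces are taken to be topological abelian groups, and $K_A=K(A,2)$. Any map is regarded as a pair by means of its mapping cylinder. Thus $(K_A,Y)$ is $3$-connected, with $H_4(K_A,Y)=B$ and $\pi_5(K_A,Y)=C$. Its fundamental class restricts to the Pontryagin square $\fq\in H^4(K_A;B)$, which satisfies
\begin{equation}\label{eq:quad}
\fq(\alpha+\alpha')=\fq(\alpha)+\fq(\alpha')+[\alpha\cup\alpha'],
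\end{equation}
the coefficients of the cup product being paired by the Whitehead product \cite{Whitehead}. Whitehead products are defined by the attaching map of the top cell of $S^p\times S^q$. For $v\in H^1(M;A)$ let $t\times v\in H^2(S^1\times M;A)$ be its suspension, which takes the value $v(h)$ on $S^1\times h$. The Postnikov square on a $3$-manifold $V$ is given by $\langle\wp(v),[V]\rangle=\langle\fq(t\times v),[S^1\times V]\rangle$. By \eqref{eq:quad},
\begin{equation}\label{eq:pV}
p_V(v)=\langle\fq(\alpha+t\times v),[S^1\times V]\rangle .
\end{equation}
For $a\in A$ let $q(a)\in B$ be the composite with the Hopf map. We shall use the Jacobi identity and the formula of Barcus and Barratt \cite{BB}, which for elements of $A$ read
\begin{equation}\label{eq:BB}
[a,[a',a'']]+[a',[a'',a]]+[a'',[a,a']]=0,\qquad [a,q(a')]=[a,a']\eta\pm[a',[a,a']].
\end{equation}

Let $P=S^2\cup_ne^3$, with $n\ge2$. By the Blakers--Massey and Hurewicz theorems, the map $\pi_5(P\times P,P\vee P)\to H_5(P\times P,P\vee P)$ is onto. Fix $\sigma_n$ with image $e^2\times e^3-e^3\times e^2$. If $a,a'\in A$ are annihilated by $n$, extend them to a map $P\vee P\to Y$, and let
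\[
\{a,a'\}_n\in C
\]
be the image of $\partial\sigma_n\in\pi_4(P\vee P)$. This is a version of the torsion product of Hilton \cite{HiltonBook} and Arkowitz \cite{Arkowitz}. It depends on the extensions. In \eqref{eq:t} the extension of $\alpha(g)$ is to be chosen once, independently of $v$; that of $v(h)$ is arbitrary.

\heading{Blocks}

Let $N=S^1\cup_ne^2$, with classes $\phi\in H^1(N;\Z_n)$ and $\psi\in H^2(N;\Z)$ dual to the cells. Recall that $\phi^2\equiv\binom n2\psi$ modulo $n$. Let $K_n=N\times K(\Z_n,2)$, and let $u$ be the fundamental class of the second factor. Elements $h\in H$ and $g\in G$ annihilated by $n$ define a map $K_n\to K$. Since $w(g)=g\cdot g=0$, the class $w$ pulls back to a class on $N$.

Let $M$ be the boundary of $S^1\times D^4$ with one $2$-handle attached, forming a thickening of $N$, and choose the framing so that $w_2=w|_N$. This is one of the manifolds $E_{n,k}$ of \cite{KMT}. It has $H_1(M)=H_2(M)=\Z_n$, and $\psi\cap[M]$ generates $H_2(M)$. So the map $M\to N$ can be completed to a map $M\to K_n$ with $\langle\psi\cup u,[M]\rangle=1$, that is, with
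\begin{equation}\label{eq:class}
[M]\ \equiv\ e^2\times e^2+e^1\times e^3\quad\text{modulo }H_4(K(\Z_n,2)).
\end{equation}
The resulting $w$-manifolds are the {\it torsion blocks} associated with $h,g$ and $n$.

Write $\Omega_*(K)$ for the bordism groups of $w$-manifolds.

\begin{blocklemma}
Every element of $\Omega_4(K)$ is represented by a disjoint union of blocks.
\end{blocklemma}

\begin{proof}
We use the spectral sequence $E^2_{p,q}=H_p(K;\Omega_q^{\rm spin})\Rightarrow\Omega_{p+q}(K)$, whose first four rows have coefficients $\Z,\Z_2,\Z_2,0$. For $p\le4$ the differentials $d^2$ leaving rows $0$ and $1$ are dual to $Sq^2+w\,\cup$, preceded in row $0$ by reduction modulo $2$; see \cite{Teichner}.

{\it Step 1.} Let $y$ in $E^2_{3,0}$ or $E^2_{2,1}$ satisfy $w\cap y=0$. Then $d^2y=0$. The only other differential that $y$ could support lands in $E^3_{0,2}$, which vanishes if $w\ne0$ and is split off by the base point if $w=0$. So $y$ is represented by a $3$-dimensional $w$-manifold. Since $w$ is primitive, we may multiply by any loop $k$, and the Pontryagin product $yk$ is represented by product blocks. Since $K(G,2)$ is simply connected, every class in $H_4(K(G,2))$ killed by $d^2$, and every class in $H_3(K(G,2);\Z_2)\subset E^2_{3,1}$, is represented by null blocks.

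{\it Step 2.} Let $\Pi=H_4(K(H,1))\oplus(H_2(K(H,1))\otimes G)\subset H_4(K)$. We claim that every $x\in\Pi$ is a sum of products $yk$ with $y\in H_3(K)$ and $k\in H$, and that if $w\cap x=0$ then each $y$ can be chosen with $w\cap y=0$.

First consider any map $\partial:R\to L$ of finitely generated free abelian groups, extended to $R\otimes\Lambda^iL\to\Lambda^{i+1}L$. Then
\begin{equation}\label{eq:koszul}
\text{\it every cycle in $R\otimes\Lambda^2L$ is a sum of products of cycles in $R\otimes L$ with elements of $L$.}
\end{equation}
Indeed, we may split off $\ker\partial$ and choose bases with $\partial r_i=n_ih_i$ and $n_1|n_2|\cdots$, all nonzero. The elements $r_ih_i$ and $r_jh_i+(n_j/n_i)r_ih_j$ for $i<j$ are cycles. Modulo their multiples, any element of $R\otimes\Lambda^2L$ is a combination of monomials $r_ih_jh_l$ with $i<j<l$, and $\partial$ is injective on such combinations.

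Now decompose $H$ into cyclic groups with generators $h_i$. The Pontryagin ring of $K(H,1)$, integrally or modulo $2$, is computed by the tensor product of the exterior algebra on the $h_i$ and the divided power algebra on elements $r_i$, where $\partial r_i=n_ih_i$ for each $h_i$ of finite order $n_i$ \cite[V.5]{Brown}. Let $L$ be free on the $h_i$, and let $R$ be free on the $r_i$ together with generators of $G$, on which $\partial=0$. No nonzero cycle is quadratic in the $r_i$. So $x$ is represented by a cycle in $\Lambda^4L\oplus(R\otimes\Lambda^2L)$, and \eqref{eq:koszul} proves the first half of the claim.

It follows that the second half holds for $2x$. We may therefore replace $x$ by an odd multiple, and so assume that $H$ has no odd torsion. Then $\partial$ vanishes modulo $2$, and $\Lambda^2L\otimes\Z_2$ injects into $H_2(K;\Z_2)$. Cap product with the primitive class $w$ is a derivation that kills $L$. Thus $w\cap x=0$ says that our cycle lies in $\Lambda^4L\oplus(R'\otimes\Lambda^2L)$, where $R'=\ker(w:R\to\Z_2)$. Apply \eqref{eq:koszul} to $R'\to L$.

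{\it Step 3.} Take an element of $\Omega_4(K)$. By the K\"unneth theorem the quotient of $H_4(K)$ by $\Pi\oplus H_4(K(G,2))$ is the finite group $\Tor(H,G)$, which is generated by the classes \eqref{eq:class}. After subtracting torsion blocks, the fundamental class is $x+x'$ with $x\in\Pi$ and $x'\in H_4(K(G,2))$. The dual of $Sq^2$ kills products $yk$, so $d^2x=w\cap x$ lies in $H_2(K(H,1);\Z_2)$. On the other hand $d^2x'$ lies in $H_2(K(G,2);\Z_2)$. Their sum is zero, so both vanish. By Steps 1 and 2 we can subtract product and null blocks to make the fundamental class zero.

{\it Step 4.} What remains is represented modulo lower filtration by some $z\in E^2_{3,1}=H_3(K;\Z_2)$ with $w\cap z=0$. The description of the Pontryagin ring gives
\[
z=z'+\sum y_jk_j,\qquad z'\in H_3(K(G,2);\Z_2),\quad y_j\in H_2(K;\Z_2),
\]
where the $k_j\in H$ reduce to a basis of $H\otimes\Z_2$. As $w\cap z=\sum w(y_j)k_j$, every $w(y_j)$ is zero. By Step 1, $z$ is represented by product and null blocks. After subtracting these we are left with a class from the $2$-skeleton of $K$.
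\end{proof}

\section{Computation of the torsor $\cL_\alpha$}\label{sec:one}

It is convenient to work over any connected CW-complex $Z$ with a based map $\omega=(w,\alpha):Z\to K(\Z_2,2)\times K_A$. Let $\widehat Z$ be the space of points $z\in Z$ together with a path from $\omega(z)$ to $0$. Define $\F(Z)$ by \eqref{eq:F}, with $H_1(\widehat Z)$ in place of $\hH$. The Serre sequence
\[
H_2(Z;B)\lto\hA\otimes B\lto H_1(\widehat Z)\otimes B\lto H_1(Z;B)\lto0
\]
pushes out along $\hA\otimes B\to C$ to give the exact sequence \eqref{eq:e} for $Z$. Since $\omega$ vanishes on $H_2(K(H,1))$, the integral Serre sequence shows that $\kappa$ induces an isomorphism $H_1(\widehat X)\to H_1(\widehat K)$. Thus $\F(X)=\F(K)=\F_\alpha$.

Let $\cE$ be the space of triples $(z,y,\gamma)$, where $\gamma$ is a path in $K_A$ from $\alpha(z)$ to $\iota(y)$. It fibers over $Z$ with fiber the $2$-connected cover $\tY$ of $Y$, and lifts of $\alpha$ are its sections. The group $\T=\Omega K_A$ acts on $\cE$ and on $\widehat Z$ by pointwise addition of paths. We identify $\pi_1(\T)$ with $A$ by putting the path coordinate first. Addition of paths also gives a map $\widehat Z\times\tY\to\cE$ over $Z$. All of this is natural in $Z$ and $Y$.

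An element of the relative group $\Omega_i(Z,\cE)$ is represented by a compact $w$-manifold over $Z$ with a lift of $\alpha$ on its boundary. By the Freudenthal theorem, $\Omega_i(*,\tY)=\widetilde\Omega^{\rm spin}_{i-1}(\tY)$ equals $0$, $B$, $C$ for $i\le3$, $i=4$, $i=5$. In particular $C$ maps to $\Omega_5(Z,\cE)$. A spin manifold over $\widehat Z$ is a $w$-manifold over $Z$. So a loop $\hat h$ in $\widehat Z$, with the bounding spin structure, and a map $b:S^3\to\tY$ define a class
\[
\hat h\otimes b\ =\ [-S^1\times D^4]\ \in\ \Omega_5(Z,\cE),
\]
whose boundary $S^1\times S^3$ is lifted through $\widehat Z\times\tY$. This is a product of bordism classes, and so is bilinear in $\hat h\in\widetilde\Omega_1^{\rm spin}(\widehat Z)=H_1(\widehat Z)$ and $b\in B$.

\begin{lemma}\label{lem:group}
We have $\Omega_4(Z,\cE)=B$, and the classes above give an isomorphism $\F(Z)\cong\Omega_5(Z,\cE)$.
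\end{lemma}

\begin{proof}
We first check that $\xi\otimes b=\xi\cdot b$ in $\Omega_5(*,\tY)=C$. The generator of $\Z_2\subset\hA$ changes the spin structure on the circle, and so gives $b\eta$. For $a\in A$ it is enough to consider $Y=S^2\vee S^3$. There $a\otimes b$ is killed by both retractions, so it is a multiple of $[a,b]$ by Hilton's theorem \cite{Hilton}. The space $\tY$ is the circle bundle $S^3\cup_{S^1}(S^1\times S^3)$, and the Hurewicz image of $a\otimes b$ is $[S^1\times S^3]$. So is that of $[a,b]$, because the top cell $D^2\times D^3$ of $S^2\times S^3$ lifts to the circle bundle with $\partial D^2$ running once positively around the fiber. Hence $a\otimes b=[a,b]$.

Filtering by the skeleta of $Z$ gives a spectral sequence $H_p(Z;\Omega_q(*,\tY))\Rightarrow\Omega_{p+q}(Z,\cE)$. Its coefficients are untwisted, since everything is pulled back from $K(\hA,2)$. It yields $\Omega_4(Z,\cE)=B$ and an exact sequence
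\[
H_2(Z;B)\overset{d^2}\lto C\lto\Omega_5(Z,\cE)\lto H_1(Z;B)\lto0 .
\]
By naturality $d^2$ factors through $H_2(K(\hA,2);B)=\hA\otimes B$. To evaluate it on $\xi\otimes b$, take $Z=S^2$ and $\omega=\xi$. The sequence is then the Wang sequence for the clutching loop $\xi$, so $d^2([S^2]\otimes b)=\pm\,\xi\cdot b$. Now compare with \eqref{eq:e} and use the five lemma.
\end{proof}

Given a manifold with a lift on its boundary, attach a collar and run along the paths $\gamma$ on it. This defines $\rho:\Omega_i(Z,\cE)\to H_i(Z\times K_A,Z\times Y)$, which is the identity of $B$ for $i=4$.

\begin{lemma}\label{lem:rho}
The map $\rho:\F(Z)\to H_1(Z;B)\oplus H_5(K_A,Y)$ sends $\hat h\otimes b$ to $(-h\otimes b,0)$ and is the Hurewicz map on $C$. Its kernel is the image of the subgroup $\hA\cdot B\subset C$.
\end{lemma}

\begin{proof}
The formulas follow from the definitions, since the space of paths in $K_A$ ending at $0$ is contractible. By \eqref{eq:e} it remains to find the kernel of $C\to H_5(K_A,Y)$. Take $Z=K(\Z_2,2)\times K_A$ with $\omega$ the identity. A $w$-manifold over $Z$ amounts to an oriented manifold over $K_A$, so Lemma \ref{lem:group} gives $C/\hA\cdot B\cong\Omega_5^{SO}(K_A,Y)=H_5(K_A,Y)$.
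\end{proof}

\heading{Differences of lifts}

Two lifts $f,f'$ on a closed $w$-manifold $M^m$ over $Z$ have a {\it difference} $d(f,f')\in\Omega_{m+1}(Z,\cE)$, the class of $I\times M$ with $f$ at $0$ and $f'$ at $1$. It depends only on the homotopy classes of the lifts, and $d(f,f'')=d(f,f')+d(f',f'')$. We record two ways of computing it.

First let $J\times D^3\subset M^4$ be a framed knot along which $\alpha$ is trivialized. The framing and the bounding spin structure on $J$ trivialize $w$ along $J$, and this defines $\hat J\in H_1(\widehat Z)$. Suppose $f$ and $f'$ agree outside $J\times D^3$, and that inside they are given by two maps $D^3\to\tY$ which differ by $b\in B$. By excision,
\begin{equation}\label{eq:translate}
d(f,f')=[I\times J\times D^3]=\hat J\otimes b .
\end{equation}
For a link, the contributions of the components add. This is the framed link translation of \cite{KMT}, with labels.

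Second, let $f'=vf$ for a map $v:M\to\T$. The two ends of $I\times M$ have the same map to $Y$, and the paths close up to loops. Shrinking $\gamma$ to its initial point shows that
\begin{equation}\label{eq:rho}
\rho\,d(f,vf)\ \text{ is the image of }[S^1\times M]\text{ under }S^1\times M\lto Z\times K_A,
\end{equation}
where the second component of the map is $\alpha+t\times v$. In particular, on a $3$-manifold $V$ we have $d(f,vf)=p_V(v)$ by \eqref{eq:pV}.

\begin{lemma}\label{lem:torsor}
Let $\cE\to X$ be any fibration with $2$-connected fiber and a section $f$. Then $f'\mapsto d(f,f')$ is a bijection from the homotopy classes of sections to $\Omega_5(X,\cE)$.
\end{lemma}

\begin{proof}
Let $\Omega'_*$ denote bordism of manifolds whose tangent bundle is stably identified with the pullback of $TX$. Fiberwise Poincar\'e--Atiyah duality \cite{CJ,KW} identifies $\Omega'_4(\cE)$, naturally in $\cE$, with the group of homotopy classes of sections of the fiberwise $\Omega^\infty\Sigma^\infty(\cE_+)$. A section $f'$ of $\cE$ corresponds to $[X,f']$. With $f$ as base section, the map from $\cE$ to the fiberwise $\Omega^\infty\Sigma^\infty\cE$ is $5$-connected on fibers, so it is bijective on homotopy classes of sections. Therefore $f'\mapsto[X,f']-[X,f]$ is a bijection onto the kernel of $\Omega'_4(\cE)\to\Omega'_4(X)$.

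Because there is a section, the boundary map identifies $\Omega_5'(X,\cE)$ with this kernel, and it sends $[I\times X]$ to $[X,f']-[X,f]$. Finally $\Omega_5'(X,\cE)\to\Omega_5(X,\cE)$ is an isomorphism, since the two spectral sequences agree in the rows $q\le5$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Lemmas \ref{lem:group} and \ref{lem:torsor} give the torsor structure, in which $C$ acts by altering lifts on a ball. The space of lifts is the homotopy fiber of $Y^X\to K_A^X$ over $\alpha$. As in \cite{Taylor} and \cite[\S3]{KMT}, it follows that $[X,Y]_\alpha$ is the quotient of $\cL_\alpha$ by $\pi_1(K_A^X,\alpha)=[X,\T]=\cG$. A based map $v:X\to\T$ acts on the pair $(X,\cE)$, fixing $\tY$, and takes $\hat h\otimes b$ to $(\hat h+v(h))\otimes b$. This is the action on $\F_\alpha$ defined in the introduction. Put $\tau_f(v)=d(f,vf)$. Then $d(f,vf')=\tau_f(v)+v\,d(f,f')$.
\end{proof}

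\section{Computation of the set $[X,Y]_\alpha$}\label{sec:two}

A block need not admit a lift of $\alpha$, even when $X$ does. We therefore allow compact $4$-dimensional $w$-manifolds $M$ over $Z$ whose boundary maps to the base point. Let $f$ be a lift on such a manifold, and represent $v\in H^1(Z;A)$ by a based map $Z\to\T$. Since $vf=f$ on $\partial M$, the cylinder $I\times M$ still defines $\tau_f(v)=d(f,vf)\in\F(Z)$, and $\tau_f$ is a cocycle.

A closed connected $M$ always has a {\it punctured lift}: arrange that a ball maps to the base point, and lift over its complement, which has the homotopy type of a $3$-complex. Formula \eqref{eq:rho} holds for punctured lifts too. Indeed the discrepancy is carried by a map $S^1\times(D^4,S^3)\to(K_A,Y)$ that does not depend on the first coordinate.

\begin{bordismlemma}
There is a homomorphism $\Theta:\Omega_4(Z)\to H^1\big(H^1(Z;A);\F(Z)\big)$, with values in group cohomology, such that $\Theta[M]=[\tau_f]$ for every lift or punctured lift $f$ on $M$.
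\end{bordismlemma}

\begin{proof}
Multiplying a bordism by $I$ shows that $\tau_f$ depends only on $[M,f]\in\Omega_4(\cE,\tY)$, and it is clearly additive. Suppose that $[M,f]=\partial z$, where $z\in\Omega_5(Z,\cE)$ is represented by $W$. Then $vz$ is represented by $W\cup(I\times\partial W)$, so
\begin{equation}\label{eq:cob}
\tau_f(v)=vz-z .
\end{equation}
It now suffices to prove that the sequence
\begin{equation}\label{eq:square}
\Omega_5(Z,\cE)\overset{\partial}\lto\Omega_4(\cE,\tY)\lto\Omega_4(Z,*)\lto0
\end{equation}
is exact. Let $\Omega_*(\square)$ be the bordism groups of the square formed by $\tY\to\cE$ over $*\to Z$. They are the relative groups of $(*,\tY)\to(Z,\cE)$. Since $\Omega_3(*,\tY)=0$ and $\Omega_4(*,\tY)\cong\Omega_4(Z,\cE)$, we get $\Omega_4(\square)=0$, and $\Omega_5(Z,\cE)\to\Omega_5(\square)$ is onto. They are also the relative groups of $(\cE,\tY)\to(Z,*)$, and this gives \eqref{eq:square}.
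\end{proof}

By the Block Lemma and the Bordism Lemma for $Z=K$, Theorem 2 will follow once we show that $\tau_M$ is a cocycle representing $\Theta[M]$ for each block $M$.

\heading{Null blocks and product blocks}

On $K(G,2)$ every $v$ is trivial. Over a $2$-complex, lifts exist and are unique up to homotopy, so $d(f,vf)=0$ for a lift $f$ pulled back from the $2$-skeleton. Hence $\Theta$ vanishes on null blocks.

Now let $V$ be a closed oriented hypersurface in a closed $w$-manifold $M^4$. Collapsing the complement of an oriented collar $V\times I$ gives a class $v_V\in H^1(M)$. A diagram $(J_i,x_i)$ on $V$ defines a lift $f_J:V\to\bigvee S^2\to Y$.

\begin{hyperlemma}
If $f$ is a lift on $M$ with $f|_V\simeq f_J$, then $d(f,(v_V\otimes a)f)=\sum_i\hat J_i\otimes[a,x_i]$.
\end{hyperlemma}

\begin{proof}
We may assume that the two lifts agree off the collar, and that on the collar they are pulled back from two lifts over $(\bigvee S^2)\times I$ which agree at the ends. After a homotopy relative to the ends, the latter agree except on one ball in each $3$-cell. By \eqref{eq:rho}, applied to $S^2\times S^1$, they differ on the $i$th ball by $[a,x_i]$. The preimage of that ball is $J_i\times D^2\times I$, and \eqref{eq:translate} applies.
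\end{proof}

On a product block $M=V\times S^1$ the class $\alpha$ is pulled back from $V$, because it is primitive on $K$. Let $f$ be the pullback of $f_J$, and compute over $Z=M$. Write $v|_M=v'+v''$, where $v'=v_V\otimes v(k)$ and $v''$ is pulled back from $V$. The lemma gives $\tau_f(v')=\sum\hat J_i\otimes[v(k),x_i]$. Over $V$, the lifts $f_J$ and $v''f_J$ can be made to agree off a ball, on which they differ by $p_V(v)$. Since $D^3\times S^1=-S^1\times D^3$, formula \eqref{eq:translate} gives $\tau_f(v'')=-\hat k\otimes p_V(v)$. Then $\tau_f(v)=\tau_f(v')+v'\tau_f(v'')$ is exactly \eqref{eq:p}.

\heading{Torsion blocks}

Let $M\to K_n\to K$ be a torsion block, and compute over $Z=K_n$. The element $\hat h$ is represented by a nullhomotopy of $\omega$ on the $1$-cell of $N$. Using it, we may assume that $\omega$ is constant on that cell, that $w$ is pulled back from $N$, and that
\[
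\alpha=\psi\otimes x+u\otimes a',\qquad\text{where } a'=\alpha(g)\text{ and }x\in A .
\]

We pass to a universal example. Let $U=P\vee S^2\vee P$, with generators $a,x,a'$ of $\pi_2(U)$, and let $U_0=S^2\vee P$ consist of the last two summands. The formula for $\alpha$ makes sense for the target $U_0$; fix a punctured lift $f$ on $M$ for that target. Let $v=\phi\otimes a$. We claim that, for the target $U$, the element
\[
\theta\ =\ \tau_f(v)-\{a,a'\}_n-\tbinom n2\,\hat h\otimes[a,a']
\]
equals $[a,b]$ for some $b\in\pi_3(U_0)$.

This claim suffices. Map $U_0$ to $Y$ by $x$ and the chosen extension of $\alpha(g)$. For each $v\in\cG$, map the remaining summand by any extension of $v(h)$. The images of $f$ and $b$ do not depend on $v$. By naturality $\tau_f(v)$ differs from \eqref{eq:t} by $[v(h),b]$, which is the coboundary of $\hat h\otimes b$.

To prove the claim we first show that $\rho(\theta)=0$, using \eqref{eq:rho}. The class $\alpha+t\times v$ on $S^1\times K_n$ is the sum of $u\otimes a'$ and a class $\beta=\psi\otimes x+t\times v$ on the $3$-complex $S^1\times N$. In particular $\fq(\beta)=0$. The first component of $\rho\,\tau_f(v)$ lies in $H_1(K_n;\pi_3U)=\pi_3U/n\pi_3U$, and by \eqref{eq:quad} it is
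\[
\pm\big\langle\phi\cup\fq(\alpha+t\times v),[S^1\times M]\big\rangle\ =\ \pm\langle\phi^2\cup u,[M]\rangle\,[a,a']\ =\ \tbinom n2[a,a'].
\]
The sign is immaterial, as this element has order at most two. For the second component, compress $\beta$ to a map $S^1\times N\to P\vee S^2$ which on cellular chains sends $S^1\times e^1$ to $e^2$ and $S^1\times e^2$ to $-e^3$ in $P$. By \eqref{eq:class}, the class $[S^1\times M]$ then goes to the image of $e^2\times e^3-e^3\times e^2\in H_5(P\times P)$. This is the Hurewicz image of $\{a,a'\}_n$, so $\rho(\theta)=0$.

By Lemma \ref{lem:rho}, $\theta$ is the image of some $\tilde\theta\in\pi_4(U)$ which is a sum of elements $b\eta$ and $[y,b]$. Since $H_3(U)=0$, the group $\pi_3(U)$ is generated by the elements $q(y)$ and $[y,y']$ with $y,y'\in\{a,x,a'\}$ \cite{Whitehead}. So $\tilde\theta$ is an integral combination of monomials in $a,x,a'$. Let $C_0=\omega(H_2(K_n;\pi_3U))$ be the kernel of $\pi_4(U)\to\F(K_n)$, and call the elements of $C_0+[a,\pi_3U_0]$ {\it negligible}. We must show that $\tilde\theta$ is negligible.

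Let $\lambda,\lambda':U\to U$ collapse the first and the last summand, respectively. Then
\[
\tilde\theta\ =\ \lambda\tilde\theta\ +\ (1-\lambda)\lambda'\tilde\theta\ +\ (1-\lambda)(1-\lambda')\tilde\theta ,
\]
and we treat the three terms in turn.

The map $\lambda$ fixes $\alpha$ and $f$, so it preserves $C_0$. It kills $v$, $[a,a']$ and $\{a,a'\}_n$. Hence $\lambda\theta=0$, that is, $\lambda\tilde\theta\in C_0$.

The map $\lambda'$ replaces $\alpha$ by $\psi\otimes x$, and $\lambda'\theta=\tau_{\lambda'f}(v)$. Here $\lambda'f$ is a punctured lift for the target $S^2$. The composite $M\to N\to S^2$ is another lift, and its cocycle vanishes on $v$ because $N$ is a $2$-complex. By \eqref{eq:square} for the target $S^2$ and \eqref{eq:cob} for the target $U$, we get $\lambda'\theta=[a,b_0]$ with $b_0\in\pi_3(S^2)$. The new $\omega$ is the old one composed with the retraction of $K_n$ onto $N$, so the new kernel is contained in $C_0$. Thus $\lambda'\tilde\theta$, and with it $(1-\lambda)\lambda'\tilde\theta$, lies in $[a,b_0]+C_0$.

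The third term is a combination of monomials that involve both $a$ and $a'$. Those of the form $[a',b]$ lie in $C_0$, since $\omega$ takes the value $(0,a')$ on $H_2(K(\Z_n,2))$. The others are
\[
[a,q(a')],\qquad[a,[x,a']],\qquad[x,[a,a']],\qquad[a,a']\eta,\qquad[a,[a,a']].
\]
The first two are negligible by definition, and the third by the Jacobi identity. The second relation in \eqref{eq:BB} disposes of the fourth, and then, with $a$ and $a'$ exchanged, of the fifth. This proves the claim, and Theorem 2.\qed

\begin{example}
The torsion product cannot be dispensed with. For a prime $p$ and $\epsilon=0,1$, let $Y_\epsilon$ be the two-stage Postnikov system with $A=\Z_p^2$, $C=\Z_p$ and $k$-invariant $\epsilon\,u_1\cup\delta u_2$, where $u_1,u_2$ are the fundamental classes and $\delta$ is the Bockstein. Since $B=0$, all Whitehead products and Hopf composites vanish in both spaces, while $\{a,a'\}_p=\pm\epsilon\det(a,a')$. Let $X$ be the manifold $E_{p,0}$, which is a single torsion block. There are $p^4$ classes $\alpha$, and $\F_\alpha=\Z_p$ for each. The action is transitive if $\epsilon\alpha(g)\ne0$ and trivial otherwise. So $[X,Y_0]$ has $p^5$ elements and $[X,Y_1]$ has $p^4+p^3-p^2$.
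\end{example}

\section{Proof of Theorem 3}\label{sec:three}

(a) The hypothesis says that every homomorphism $H\to A$ kills the torsion of $H$, so $\cG=H^1(X)\otimes A$. Take any lift $f$. Its restriction to $V_j$ differs from the lift of the chosen diagram by an element of $H^3(V_j;B)=B$, and this is the only obstruction to a homotopy between them. Choose framed circles whose intersection numbers with the $V_j$ form the identity matrix. Translating $f$ along them with suitable labels makes all these obstructions zero. Now apply the Hypersurface Lemma.

(b) We must show that $\Theta$ vanishes on the kernel of $\Omega_4(K)\to H_4(K)$. Consider the classes $y_j$ in Step 4 of the Block Lemma. Since $H$ has no $2$-torsion, each is a sum of tori in $K(H,1)$ and a sphere $g\in G$. Both $w$ and $\alpha$ vanish on the tori, and hence $w(g)=0$. Modulo null blocks, the kernel is therefore generated by product blocks with $V=\Sigma\times S^1$. Here $\Sigma$ is such a torus or sphere, and the circle maps to the base point and has the nonbounding spin structure.

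For a torus we use the empty diagram. As $t\times v$ comes from the $3$-dimensional $S^1\times\Sigma$, we have $p_V=0$, and \eqref{eq:p} vanishes. For a sphere we use $J=\pt\times S^1$ with label $x=\alpha(g)$, so that $\hat J$ is the image of $(1,0)\in\hA$. Then $\tau_M(v)=[v(k),x]\eta$. Since $\omega(g)=(0,x)$, the subgroup $[x,B]$ is zero in $\F_\alpha$, and \eqref{eq:BB} gives $\tau_M(v)=[v(k),q(x)]$. This is the coboundary of $\hat k\otimes q(x)$. For the last assertion of (b), note that $w$ is determined by the intersection form, and hence by $\kappa_*[X]$.

(c) Let $h_1,\dots,h_r$ be the dual basis of $H$. Choosing lifts $\hat h_i$ splits \eqref{eq:e}, so that $\F_\alpha=B^r\oplus Q_\alpha$. Now $H_4(K)=\Lambda^4H\oplus(\Lambda^2H\otimes G)\oplus H_4(K(G,2))$, and the middle component of $\kappa_*[X]$ is $\sum_{i<j}h_ih_jg_{ij}$. We have $w(g_{ij})=0$ because $(v_i\cup v_j)^2=0$. So $X$ is homologous to a union of $4$-tori in $K(H,1)$, one block $S^1\times S^2\times S^1$ mapped by $(h_i,g_{ij},h_j)$ for each $i<j$, and null blocks, the last being supplied by Step 1 of the Block Lemma.

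On a $4$-torus $\alpha=0$, and $\wp=0$ on $T^3$ by \eqref{eq:quad}, so these blocks contribute nothing. On the block for $i<j$ take $J=S^1\times\pt$. By changing the homotopies for $w$ and $\alpha$ along the two circles, we can arrange that $\hat J=\hat h_i$ and $\hat k=\hat h_j$. Then \eqref{eq:p} sends $v_j\otimes a$ to $\hat h_i\otimes[a,\alpha(g_{ij})]$, sends $v_i\otimes a$ to $\hat h_j\otimes[a,\alpha(g_{ji})]$, and kills the other generators. The result follows from (b).

(d) Let $V=\mathbb RP^3\#\mathbb RP^3$, and let $J\subset V$ be a knot representing the sum of the generators of the two summands. Let $X_0,X_1$ be the results of surgery on $\ell=J\times\{-1\}\subset V\times S^1$ with its two framings. Both have $H=\Z_2\oplus\Z$. Some class in $H^1(V\times S^1;\Z_2)$ is nonzero on $\ell$. Consequently each framing is compatible with a spin structure, so both manifolds are spin. For the same reason the meridian $2$-sphere of $\ell$ bounds modulo $2$, so its class in $G=H_2(X_0)$ has the form $2g$.

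Choose $\kappa_0:X_0\to K$. Its restriction to the exterior of $\ell$ extends to $\kappa_1:X_1\to K$. The difference $\kappa_{0*}[X_0]-\kappa_{1*}[X_1]$ is carried by the union of the two copies of $D^2\times S^2$. This is the twisted sphere bundle $\mathbb CP^2\#\overline{\mathbb CP}{}^2$, whose fiber is the sum of the two lines, suitably oriented. The extension can be chosen to take any given value in $G$ on one of the lines, which is a section. Choose the value $g$. Then both lines go to $g$, the two summands cancel, and $\kappa_{0*}[X_0]=\kappa_{1*}[X_1]$.

Capping with this common class gives a surjection $H^2(K)\to G$, by duality in $X_0$. It factors through $H_2(X_1)$, so $H_2(X_1)\to G$ is onto. It is then an isomorphism, since these finitely generated groups are abstractly isomorphic: the manifolds have the same $H_1$ and the same Euler characteristic. Thus the two triples agree.

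Let $Y=S^2\vee S^2$, with generators $a_1,a_2$ of $A$. Let $\alpha=e\otimes a_1$, where $e$ generates $\Ext(H,\Z)=\Z_2$. Then $\fq(\alpha)=0$. Since $B$ is free and $\omega$ vanishes on $G$, the group $C$ injects into $\F_\alpha$. Use the same diagram on $V\times\{1\}$ in both manifolds, consisting of $J$ with label $a_1$. In $X_i$ the knot $J$ bounds a disk made of an annulus and the surgery disk, so $\hat J=(\epsilon_i,m_ia_1)\in\hA$. The two disks are homotopic in $K(H,1)$ relative to $J$, whence $m_0=m_1=m$. The framings of the surgeries differ, whence $\epsilon_0\ne\epsilon_1$.

Let $v$ generate $H^1(X_i)$. By (a) and \eqref{eq:BB}, the cocycle of $X_i$ is cohomologous to $v\otimes a\mapsto(\epsilon_i+m)[a,a_1]\eta$. Renumber so that $\epsilon_i+m\equiv i$. If $z\in\F_\alpha$ has image $b$ under $\F_\alpha\to H\otimes B\overset{v}\to B$, then the stabilizer in $C$ of the orbit of $z$ is
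\[
\{\,[a,b]+i\,[a,a_1]\eta\ :\ a\in A\,\}.
\]
For $i=0$ and $b=0$ this is trivial. For $i=1$ it never is. To see this, recall from \cite{Hilton} that $C\cong\Z_2^3\oplus\Z^2$, generated by $q(a_1)\eta$, $q(a_2)\eta$, $[a_1,a_2]\eta$ and the two elements $[a_j,[a_1,a_2]]$. By \eqref{eq:BB}, $[a_2,b]$ has finite order only if $b$ is a multiple of $q(a_2)$, and then it comes from the second sphere. So $[a_2,b]+[a_1,a_2]\eta\ne0$ for all $b$. Thus $[X_0,Y]_\alpha$ has a free $C$-orbit and $[X_1,Y]_\alpha$ has none.\qed

\begin{example}
For $Y=S^3$ the pairing $\hA\otimes B\to C$ is an isomorphism, so $\F_\alpha=\hH$. This is $H$ when $X$ is odd, and the extension of $H$ by $\Z_2$ classified by $w_2(X)$ when $X$ is even. For $Y=S^2$ we have $[A,B]=0$, so $\F_\alpha$ is the same group and $\cG$ acts by translations. A framed surface $F$ dual to $\alpha$ cuts out a diagram $V\cap F$ on any transverse hypersurface. The generator $a$ of $A$ has $[a,a]=2q(a)$, so (a) says that $V$ translates by twice the framed link $V\cap F$. These are Theorems 1 and 2 of \cite{KMT}.

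For other targets the stabilizers in $C$ vary within a single fiber, as in (d). This is why an affine action replaces the cokernel found for $S^2$.
\end{example}

\section{Proof of Theorem 4}\label{sec:four}

We keep the letters $A,B,C$ for the homotopy groups of the fiber $Y$. Let $Y''=E\Gamma\times_\Gamma Y$. The first projection $p:Y'\to Y''$ has fiber $Y$ and is split by the diagonal, so $\pi_i(Y')=\pi_i(Y'')\oplus\pi_i(Y)$. The second component of the fundamental class of $Y'$ is a map $\delta:Y'\to K_A$, which we may take to vanish on the diagonal. Sections $s'$ of $\zeta$ are lifts $(s,s')$ of $s:X\to Y''$ through $p$, and $\delta(s,s')$ is the primary difference of $s$ and $s'$.

Let $\cL_s$ be the set of homotopy classes of sections $s'$ together with a nullhomotopy of $\delta(s,s')$. The set we seek is $\cL_s/\Hom(H,A)$. Let $\cE',\cE''\to X$ be the fibrations of Section \ref{sec:one} for $Y'$ and $Y''$. Then $\cL_s$ is the set of homotopy classes of sections of $\cE_s\subset\cE'$, the preimage of the section $s$ of $\cE''$. The fiber of $\cE_s$ is $\tY$. By the splitting of the homotopy groups and the spectral sequence of Lemma \ref{lem:group},
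\[
\Omega_5(X,\cE_s)\oplus\Omega_5(X,\cE'')\ \cong\ \Omega_5(X,\cE')=\F_\alpha .
\]
The first summand is the kernel of $p_*$, which is $\F_s$ by \eqref{eq:e}. So Lemma \ref{lem:torsor}, with origin $f=(s,s)$, identifies $\cL_s$ with $\F_s$, and $v\in\Hom(H,A)$ acts by $z\mapsto vz+\tau_f(v)$.

It remains to replace $\tau_f$ by $\tau$. They differ by a coboundary $v\mapsto\sum[v(h_i),b_i]$ with $b_i\in\pi_3(Y')$. Since $\pi_3(B\Gamma)=\pi_2(\Gamma)=0$, the group $\pi_3(Y')$ is generated by the two factors of $Y\times Y$. The elements $v(h_i)$ come from the second factor, and have zero Whitehead product with the first. So for $v\in\Hom(H,A)$ we may take $b_i\in B$. Then $\tau-\tau_f$ is the coboundary of $\sum\hat h_i\otimes b_i\in\F_s$, and the two actions on $\F_s$ are conjugate by a translation.\qed

\begin{example}
Let $\zeta$ be an oriented $2$-sphere bundle, with $\Gamma=SO(3)$, and let $e$ be the Euler class of the vertical tangent bundle along $s$. Here $Y''=\mathbb CP^\infty$. The group $\pi_2(Y')$ is generated by the fiber $a$ and a class $x$ on the diagonal, and $\alpha=e\otimes x$. The diagonal of $S^2\times S^2$ represents $2x$, so $[a,x]=q(a)$. Since $q(x)=0$, relation \eqref{eq:BB} gives $[x,q(a)]=q(a)\eta$. It follows that $\F_s$ is the first homology group of the homotopy fiber of $w_2(X)+w_2(\zeta)$. By Theorems 3(a) and 4, the sections homotopic to $s$ over the $2$-skeleton form a torsor for the quotient of $\F_s$ by the classes of framed links $J_j\subset V_j$ dual to $e|_{V_j}$. Taking $\zeta$ to be the twistor bundle enumerates the almost complex structures on $X$ that induce a given spin$^c$ structure.
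\end{example}

\end{document}
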